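# Exact Guarantees for Linear Contracts under Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Dütting, Li and Talgam-Cohen proved that, under a thin-tail condition with parameters $q,\alpha,\eta$, a linear contract earns a $\frac1{\eta q(1-\alpha)}$-approximation to the first-best welfare. We improve this to
$$\frac{1-q}{\eta}\cdot\frac{\ln(1/\delta)}{1-\delta},\qquad \delta=q(1-\alpha),$$
and remove their log-supermodularity assumption. In this larger model we find the exact worst-case ratio for all parameter values. The ratio is asymptotically tight even for linear costs and against optimal revenue. We also find the exact ratio of their specific contract under their original assumptions. Finally, for linear costs, we show that a type distribution makes linear contracts a constant approximation for every technology if and only if its distribution function is doubling.

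## 1. Model and previous results

We use the model of [1]. An agent privately chooses an action $i\in\{0,\dots,n\}$. The efforts are $0=\gamma_0<\dots<\gamma_n$. Each action generates a random observable outcome, and the principal's expected rewards are $0\le R_0<\dots<R_n$. Payments are nonnegative and depend on the outcome. Both parties are risk neutral, and ties favour the principal.

The agent's private type $c\ge0$ has distribution function $G$. His cost is $\zeta(c,\gamma_i)$, where $\zeta(c,0)=\zeta(0,\gamma)=0$. For positive arguments, [1] assumes:

* **(C1)** $\zeta$ is positive and strictly increasing in both arguments.
* **(C2)** $\zeta(c,\gamma)/c$ is nondecreasing in $c$.
* **(C3)** $\zeta(c,\gamma)/\zeta(c',\gamma)$ is nondecreasing in $\gamma$ whenever $c'<c$ (log-supermodularity).

*Linear costs*, $\zeta(c,\gamma)=c\gamma$, satisfy all three conditions.

The linear contract with *share* $a\in[0,1]$ pays the fraction $a$ of the reward. Let
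$$u(a,c)=\max_i\,\big(aR_i-\zeta(c,\gamma_i)\big)\ge0,$$
and let $R(a,c)$ be the largest reward among the maximizers. Define
$$U(a)=\mathbb E\,u(a,c),\quad Q(a)=\mathbb E\,R(a,c),\quad \mathrm{Rev}(a)=(1-a)Q(a),\quad \mathrm{LIN}=\sup_a\mathrm{Rev}(a).$$
The first-best welfare is $W=U(1)$, which we assume positive. Let $\mathrm{OPT}$ be the optimal revenue of an incentive-compatible menu of contracts. Then $\mathrm{LIN}\le\mathrm{OPT}\le W$.

The function $u(\cdot,c)$ is convex, vanishes at $0$, and has right derivative $R(\cdot,c)$. Hence, as observed in [3],
$$u(b,c)=\int_0^bR(a,c)\,da,\qquad U(b)=\int_0^bQ(a)\,da.\tag{1}$$

An instance has a *$(\kappa,\eta)$-thin tail* if $\mathbb E[u(1,c)\mathbf 1_{c\ge\kappa}]\ge\eta W$.

Fix $q,\alpha\in(0,1)$ and $\eta\in(0,1-q)$. Call an instance *admissible* if $G$ has a density supported on an interval and the instance has a $(c_q/\alpha,\eta)$-thin tail, where $G(c_q)=q$.

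### Best previous results

The main theorem of [1] is the following.

> **[1, Theorem 1].** Every admissible instance satisfying (C1)–(C3) has $W/\mathrm{Rev}(\alpha)\le \dfrac1{\eta q(1-\alpha)}$.

The same paper proves three further guarantees.

* If the instance has a $(\kappa,\eta)$-thin tail and $G(\alpha c)\ge\beta G(c)$ for all $c\ge\kappa$, the ratio to welfare is at most $\frac1{\eta\beta(1-\alpha)}$.
* For nonincreasing densities on $[0,\bar c]$, the ratio to welfare is at most $4$. With linear costs, the ratio to $\mathrm{OPT}$ is at most $2$.
* Let $G_\varepsilon$ be the smoothed point mass that equals $1$ with probability $1-\varepsilon$ and is otherwise uniform on $[0,2]$. Its ratio to welfare is at most $4(2-\varepsilon)/\varepsilon$.

I know of no later improvement of these bounds. Tight bounds are known in terms of the number of actions, the ranges of rewards and costs [2], and the number of types [3]. All of those quantities are unrestricted here.

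## 2. New results

Write
$$p=1-q,\qquad \theta=\frac\eta p,\qquad \delta=q(1-\alpha),\qquad m=1-\delta=p+q\alpha,\qquad \ell=\ln\frac1\delta,\qquad T=\frac{1-m\theta}{\delta}.$$
Note that $0<\theta<1$, $m>\alpha$ and $T>1$.

**Theorem 1 (the best linear contract).** Define
$$\rho=\begin{cases}\dfrac{\ell}{m\theta}&\text{if } m\theta\le\dfrac{\ell}{1+\ell},\\[3mm] \text{the unique solution }\rho>1\text{ of }e^{\rho-1}/\rho=T&\text{otherwise.}\end{cases}$$

**(a)** Every admissible instance satisfying (C1) and (C2) has
$$\frac W{\mathrm{LIN}}\ \le\ \rho\ \le\ \frac{1-q}\eta\cdot\frac{\ln(1/\delta)}{1-\delta}\ \le\ \frac{1-q}{\eta}\Big(1+\ln\frac1{q(1-\alpha)}\Big).$$
A random share whose law depends only on $(q,\alpha,\eta)$ already earns at least $W/\rho$.

**(b)** For every $(q,\alpha,\eta)$, the supremum of $W/\mathrm{LIN}$ over these instances equals $\rho$.

**(c)** Over admissible instances with linear costs, the supremum is at least $\rho/(2-q)$. If $\ell\ge1$, it is also at least $\frac{\ell-\ln\ell}{\ell+1}\rho$. It is therefore $(1-o(1))\rho$ as $\delta\to0$, uniformly in $\eta$.

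**(d)** The lower bounds in (b) and (c), each reduced by $1$, also hold for $\mathrm{OPT}/\mathrm{LIN}$.

The next theorem keeps both the hypotheses and the contract of [1, Theorem 1]. It replaces the product $q(1-\alpha)$ by a minimum.

**Theorem 2 (the share $\alpha$).** Let $x^*=\frac{1-\theta}{1-m\theta}$ and $\bar x=\min\{\alpha,x^*\}$. Over admissible instances satisfying (C1)–(C3),
$$\sup\frac W{\mathrm{Rev}(\alpha)}=\frac1{\theta(1-\alpha)}\max\Big\{1,\frac{1-\bar x}{1-p\bar x/\alpha}\Big\}\ \le\ \frac{1-q}{\eta\,\min\{q,1-\alpha\}}.$$
The supremum is the same for linear costs.

| $(q,\alpha,\eta)$ | [1, Theorem 1] | Theorem 2 | Theorem 1 |
|---|---|---|---|
| $(0.5,\,0.5,\,0.25)$ | 16 | 4 | 3.70 |
| $(0.1,\,0.9,\,0.5)$ | 200 | 18 | 8.37 |
| $(0.01,\,0.99,\,0.5)$ | 20000 | 198 | 18.24 |

The remaining results improve the three further guarantees of [1] and add a converse. Theorems 3 and 4 allow $G$ to have atoms.

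**Theorem 3 (slowly increasing distributions).** Assume (C1)–(C3), and let $\alpha\in(0,1)$ and $\beta,\eta\in(0,1]$. If the instance has a $(\kappa,\eta)$-thin tail and $G(\alpha c)\ge\beta G(c)$ for all $c\ge\kappa$, then
$$\frac W{\mathrm{LIN}}\le\frac1\eta\Big(1+\ln\frac1{\beta(1-\alpha)}\Big).$$

Let $\rho_{\rm wel}(G)$ and $\rho_{\rm rev}(G)$ be the suprema of $W/\mathrm{LIN}$ and $\mathrm{OPT}/\mathrm{LIN}$ over all linear-cost instances with type distribution $G$. The *doubling constant* of $G$ is the least $D$ such that $G(2c)\le DG(c)$ for all $c>0$. It is $\infty$ if no such number exists.

**Theorem 4 (characterization).** For every distribution $G$ on $[0,\infty)$,
$$\tfrac1e\ln\log_4D\ \le\ \rho_{\rm rev}(G)\ \le\ \rho_{\rm wel}(G)\ \le\ 1+\ln(2D).$$
In particular, each ratio is finite if and only if $D<\infty$. Both orders of growth, $\log\log D$ and $\log D$, occur. For $G_\varepsilon$, both ratios are $(1+o(1))\ln(1/\varepsilon)$ as $\varepsilon\to0$.

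For example, the ratios are infinite for every log-normal distribution, despite its full support.

**Theorem 5 (nonincreasing densities).** Suppose costs are linear and $G$ has a nonincreasing density on $[0,\bar c]$, where $\bar c\le\infty$. Then $W\le2\,\mathrm{Rev}(1/2)$ and $\mathrm{OPT}\le\frac43\mathrm{Rev}(1/4)$. Neither constant can be improved, even by the best linear contract.

One constant remains open. Under (C3), Theorem 1 determines the worst-case value of $W/\mathrm{LIN}$ asymptotically and within a factor $2-q$, but not exactly.

## 3. Upper bounds

### 3.1 Imitation

Consider an admissible instance. Call a type *low* if $c\le c_q$ and *high* if $c\ge c_q/\alpha$. Low types have probability $q$, and high types have probability at most $p$.

Let $R^*(c)=R(1,c)$, and let $C^*(c)$ be type $c$'s cost of that action. Put
$$A=\tfrac1p\,\mathbb E[R^*(c)\mathbf 1_{c\text{ high}}],\qquad B=\tfrac1p\,\mathbb E[C^*(c)\mathbf 1_{c\text{ high}}].$$
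The thin-tail condition says that
$$A-B\ge\theta W.\tag2$$

**Lemma 6.** Under (C1) and (C2), $U(a)\ge aA-mB$ for all $a\in[0,1]$. In particular,
$$W\ge A-mB.\tag3$$

*Proof.* A high type can play his first-best action. So the high types contribute at least $p(aA-B)$ to $U(a)$.

If $c'$ is low and $c$ is high, then $c'\le\alpha c$, and (C2) gives $\zeta(c',\gamma)\le\alpha\zeta(c,\gamma)$. By imitating $c$, type $c'$ secures
$$u(a,c')\ge aR^*(c)-\alpha C^*(c).$$
Integrate over high $c$. Since $u\ge0$ and high types have probability at most $p$, we get $u(a,c')\ge aA-\alpha B$.

All other types have nonnegative utility. Hence $U(a)\ge p(aA-B)+q(aA-\alpha B)=aA-mB$. ∎

### 3.2 Proof of Theorem 1(a)

The function $M/(1+\ln M)$ increases strictly from $1$ to $\infty$ on $[1,\infty)$. Let $M^*>1$ be the largest $M\in[1,1/\delta]$ with $M/(1+\ln M)\le T$.

In the first case of the definition of $\rho$, we have $M^*=1/\delta$. In the second case, $M^*=T(1+\ln M^*)$ and $\rho=1+\ln M^*$.

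Define
$$V(M)=\frac{1+\ln M-\delta M}{m\theta}=1+\ln M+\frac{\delta}{m\theta}\big(T(1+\ln M)-M\big).\tag4$$
Substitution shows that in both cases
$$\rho=V(M^*)=\frac{\ln M^*}{1-T/M^*}.\tag5$$
Since $V$ increases on $[1,1/\delta]$, we have $\rho\le V(1/\delta)=\ell/(m\theta)$. Also $\ell/m\le1+\ell$, because $\delta\ell\le1-\delta$. This proves the last two inequalities in (a).

Let $b=1-1/M^*$, so that $0<b\le m$. By Lemma 6, an algebraic identity, and then (2) and (3),
$$\begin{aligned}U(b)\ \ge\ bA-mB&=\frac{m(1-b)}\delta(A-B)-\frac{m-b}\delta(A-mB)\\ &\ge\frac{m\theta(1-b)-(m-b)}{\delta}\,W=\Big(1-\frac T{M^*}\Big)W.\end{aligned}$$

Now draw the share $a$ from the density $\frac1{(1-a)\ln M^*}$ on $[0,b]$. This family of random contracts was introduced for max-min contract design by Peng and Tang [4] and by Kambhampati, Toikka and Vohra [5]. By (1) and (5), the expected revenue is $U(b)/\ln M^*\ge W/\rho$. Hence $\mathrm{LIN}\ge W/\rho$. ∎

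### 3.3 The upper bound in Theorem 2

We need a form of [1, Lemma 1].

**Lemma 7.** Under (C1)–(C3), if $c'\le\alpha c$, then $R(\alpha,c')\ge R(1,c)$.

*Proof.* Let $j$ be the first-best action of $c$. The claim is trivial if $j=0$ or $c'=0$. Otherwise put $\lambda=\zeta(c',\gamma_j)/\zeta(c,\gamma_j)$, which is at most $\alpha$ by (C2).

For $i<j$ we have $\zeta(c',\gamma_i)\ge\lambda\zeta(c,\gamma_i)$. This follows from (C3) if $i>0$ and is trivial if $i=0$. Hence
$$\zeta(c',\gamma_j)-\zeta(c',\gamma_i)\le\lambda\big(\zeta(c,\gamma_j)-\zeta(c,\gamma_i)\big)\le\alpha(R_j-R_i).$$
So at share $\alpha$, type $c'$ weakly prefers $j$ to every $i<j$. ∎

By Lemma 7, at share $\alpha$ every low type produces at least $\mathbb E[R^*(c)\mid c\text{ high}]\ge A$. For a high type,
$$\alpha R(\alpha,c)\ge u(\alpha,c)\ge\alpha R^*(c)-C^*(c).$$
Adding the two groups gives $Q(\alpha)\ge qA+p(A-B/\alpha)_+$.

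By (2), $A>0$. Put $x=B/A$. Inequalities (2) and (3) give $1-x\ge\theta(1-mx)$, that is, $x\le x^*<1$. Using (2) again,
$$\frac{\mathrm{Rev}(\alpha)}W\ge\theta(1-\alpha)\psi(x),\qquad\text{where }\ \psi(x)=\frac{q+p(1-x/\alpha)_+}{1-x}.$$

On $[0,\alpha]$, the function $\psi(x)=(1-px/\alpha)/(1-x)$ is linear-fractional and hence monotone. On $[\alpha,1)$, $\psi$ is increasing. Its minimum over $[0,x^*]$ is therefore $\min\{\psi(0),\psi(\bar x)\}=\min\{1,\psi(\bar x)\}$. This is at least $\min\{1,\psi(\alpha)\}=\min\{1,q/(1-\alpha)\}$. Both upper bounds follow. ∎

### 3.4 Proof of Theorem 3

Let $H(a)=\mathbb E[R(a,c)\mathbf 1_{c\ge\kappa}]$, and let $c(v)=\inf\{c:G(c)\ge v\}$ be the quantile function.

If $c(v)\ge\kappa$, then $G(\alpha c(v))\ge\beta v$, so $c(\beta v)\le\alpha c(v)$. Lemma 7 gives
$$Q(\alpha)\ge\beta\int_0^1R(\alpha,c(\beta v))\,dv\ge\beta H(1).$$
Thus $H(a)\le H(1)\le\mathrm{LIN}/(\beta(1-\alpha))$. Also $H(a)\le Q(a)\le\mathrm{LIN}/(1-a)$. By the thin-tail condition and (1),
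$$\eta W\le\int_0^1H(a)\,da\le\mathrm{LIN}\int_0^1\min\Big\{\frac1{1-a},\frac1{\beta(1-\alpha)}\Big\}da=\mathrm{LIN}\Big(1+\ln\frac1{\beta(1-\alpha)}\Big).\qquad∎$$

## 4. Matching lower bounds

We use the convex, continuously differentiable function
$$K(y)=\begin{cases}0,&y\le1,\\ y-1-\ln y,&y\ge1.\end{cases}$$
This is the equal-revenue cost curve for a single known type, versions of which appear in [2, 4]. Our task is to divide it between two types so that the inequalities of Section 3 are tight simultaneously.

### 4.1 From two-type templates to instances

A *template* consists of a number $M\in[1,1/\delta]$ and continuous nondecreasing functions $C_L,C_H$ on $[0,M]$ that vanish at $0$. A low type, of probability $q$, chooses a reward $r\in[0,M]$ at cost $C_L(r)$. A high type, of probability $p$, does so at cost $C_H(r)$.

Put $B_0=C_H(M)$ and $V_0=(M-B_0)/\theta$. We require:

1. $C_L\le\alpha C_H$, with equality at $M$.
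2. At share $1$, the reward $M$ is optimal for both types.
3. $V_0>M-mB_0$.

Let $\bar Q(a)$ be the expected reward at share $a$ when each type takes his largest best response.

**Lemma 8.** For every template and every $\varepsilon>0$, there is an admissible instance satisfying (C1) and (C2) with
$$W\ge V_0-\varepsilon,\qquad \mathrm{OPT}\ge V_0-\delta B_0-\varepsilon,$$
$$\mathrm{Rev}(\alpha)\le(1-\alpha)\bar Q(\alpha)+\varepsilon,\qquad \mathrm{LIN}\le\max\Big\{1,\ \sup_a(1-a)\bar Q(a)\Big\}+\varepsilon.$$
If $C_L=\alpha C_H$, the instance can be taken to have linear costs.

*Proof.* **Step 1: add welfare that linear contracts cannot collect.** Define
$$J(y)=\frac{K(1/\delta+qy)-K(1/\delta)}q,\qquad\text{so that}\qquad J'(y)=1-\frac1{1/\delta+qy}\in[m,1).$$
For $Y>0$, extend the reward range to $[0,M+Y]$ by setting
$$C_L(M+y)=\alpha B_0+J(y),\qquad C_H(M+y)=B_0+J(y)/\alpha .$$
This preserves $C_L\le\alpha C_H$. It also preserves $C_L=\alpha C_H$ if that held before.

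The high type's marginal cost beyond $M$ is at least $m/\alpha>1$, so his responses do not change.

At a share $a<1$, the low type's response is either unchanged or equal to $M+y$ with $y>0$ and $J'(y)\le a$. The latter case requires $a>m>\alpha$, and the expected reward is then at most
$$M+qy\le M+\frac1{1-a}-\frac1\delta\le\frac1{1-a}.$$
So the extended template obeys the two claimed bounds on linear revenue, with $\varepsilon=0$.

At share $1$ the low type takes $M+Y$. The welfare is
$$W^\circ=M-mB_0+q\big(Y-J(Y)\big)=M-mB_0+\ln(1+q\delta Y).$$
By requirement 3, we can choose $Y>0$ with $V_0-\varepsilon/2<W^\circ<V_0$. The high type then contributes
$$p(M-B_0)=\eta V_0>\eta W^\circ.\tag6$$

**Step 2: a nonlinear contract.** Pay $B_0+\tau$ for reward $M$, pay $B_0+J(Y)+2\tau$ for reward $M+Y$, and pay nothing otherwise. Here
$$0<\tau<\min\{\varepsilon/4,\ (1/\alpha-1)J(Y)\}.$$
The high type strictly prefers $M$, and the low type strictly prefers $M+Y$. Both get positive utility, while every unpaid reward gives utility at most $0$.

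The expected utility of the agent is $\delta B_0+(1+q)\tau$. So the revenue is $W^\circ-\delta B_0-(1+q)\tau>V_0-\delta B_0-\varepsilon$.

**Step 3: finitely many actions and a density.** Let $t>0$ be small. The actions form a finite grid in $[0,M+Y]$ of mesh at most $t$ that contains $0$, $M$ and $M+Y$. Action $r$ has effort $r$ and deterministically produces its own outcome, with reward $r$.

The type distribution has three uniform pieces: mass $q$ on $[\alpha(1-t),\alpha]$, mass $tp$ on $[\alpha,1]$, and mass $(1-t)p$ on $[1,1+t]$. Thus $c_q/\alpha=1$.

Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[0,\alpha]$ and to $1$ on $[1,\infty)$. Extend $C_L$ and $C_H$ as constants beyond $M+Y$, and set
$$\zeta_t(c,r)=c\,\Big[(1-\chi(c))\frac{C_L(r)}\alpha+\chi(c)C_H(r)+tr\Big].$$
Since $C_L/\alpha\le C_H$, conditions (C1) and (C2) hold. If $C_L=\alpha C_H$, relabelling the effort of action $r$ as $C_H(r)+tr$ makes the costs linear.

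Let $t\to0$. The costs of types in the first and third pieces converge uniformly to $C_L$ and $C_H$ on $[0,M+Y]$. The middle piece has vanishing mass and bounded payoffs.

Therefore the welfare, the high types' welfare, and the revenue of the contract in Step 2 converge to their values in the extended template. By the strict inequality (6), the instance is admissible for small $t$.

Finally, suppose $a_t\to a$ along a sequence $t\to0$. The payoff functions converge uniformly and the grids become dense. So every limit point of best responses of types in the first piece is a best response of the template's low type at share $a$. It is therefore at most his largest best response. The same holds for the third piece and the high type.

It follows that $\limsup\mathrm{Rev}_t(a_t)$ is at most the extended template's revenue at $a$. Apply this with $a_t=\alpha$, and along convergent subsequences of nearly optimal shares. Both bounds on linear revenue follow for small $t$. ∎

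### 4.2 Proof of Theorem 1(b)–(d)

Fix $1<M<M^*$, and put $f(y)=1/\max\{1-y,\,1/M\}$ for $y\ge0$. This is the largest $r\le M$ with $K'(r)\le y$. It satisfies $1\le f(y)\le M$ and $(1-y)f(y)\le1$.

Both templates below have $B_0=K(M)/m$. Consequently $V_0=V(M)$ and $M-mB_0=1+\ln M$. Requirement 3 follows from (4), since $M<M^*$. Moreover,
$$\delta B_0\le\delta(M-1)/m\le1.\tag7$$

**Part (b).** Take
$$C_H(r)=\frac1mK\big(M-m(M-r)\big),\qquad C_L(r)=\frac\alpha mK\Big(M-\frac m\alpha(M-r)\Big).$$
At $r=0$, both arguments of $K$ are at most $\delta M\le1$, so both costs vanish. Requirement 1 holds because $K$ is nondecreasing.

Each marginal cost equals $K'$ evaluated at the displayed argument. The largest best responses at share $a$ are therefore
$$r_H(a)=M-\frac{M-f(a)}m,\qquad r_L(a)=M-\frac{\alpha\,(M-f(a))}m.$$
Both equal $M$ at $a=1$, which is requirement 2. Since $p+q\alpha=m$, we get $\bar Q(a)=f(a)$. Thus $(1-a)\bar Q(a)\le1$.

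Lemma 8 gives $\sup W/\mathrm{LIN}\ge V(M)$. Letting $M\uparrow M^*$ proves (b), by (5).

**Part (c).** Take $C_H=K/m$ and $C_L=\alpha K/m$. The largest best responses are $f(ma)$ and $f(ma/\alpha)$. Both equal $M$ at $a=1$, because $M\le1/\delta$.

For the high type, $(1-a)f(ma)\le1$. For the low type, put $\lambda=\alpha/m<1$ and $y=a/\lambda$. Then
$$(1-a)f(y)=\lambda(1-y)f(y)+(1-\lambda)f(y)\le1+(1-\lambda)(M-1).$$
Since $q(1-\lambda)=p\delta/m$ and $p\le m$,
$$(1-a)\bar Q(a)\le1+\frac{p\delta(M-1)}m\le\min\{2-q,\ 1+\delta M\}.$$
Lemma 8 now gives linear-cost instances. Letting $M\uparrow M^*$ yields the bound $\rho/(2-q)$.

If $\ell\ge1$, let instead $M\uparrow\min\{M^*,1/(\delta\ell)\}$, noting that $1/(\delta\ell)=e^\ell/\ell>1$. Then $1+\delta M\le1+1/\ell$. The limit of $V(M)$ is either $\rho$ or
$$\frac{1+\ell-\ln\ell-1/\ell}{m\theta}\ \ge\ \frac{\ell-\ln\ell}{\ell}\,\rho,$$
where we used $\rho\le\ell/(m\theta)$. Dividing by $1+1/\ell$ gives the second bound.

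**Part (d).** By (7) and Lemma 8, these instances have $\mathrm{OPT}\ge V(M)-1-\varepsilon$. Each upper bound on $\mathrm{LIN}$ used above is at least $1$. So each lower bound on the ratio decreases by at most $1$. ∎

### 4.3 The lower bound in Theorem 2

Let $0<x<\bar x$ and $\alpha<s<1$. Take
$$M=1,\qquad C_H(r)=\big(x-s(1-r)\big)_+,\qquad C_L=\alpha C_H.$$
The costs vanish at $0$ because $x<s$, and their slopes are below $1$. Here $B_0=x$, so requirement 3 reads $x<x^*$. This is therefore a template.

At share $\alpha$, the low type takes $r=1$ and the high type takes $r=1-x/s$. Lemma 8 gives linear-cost instances showing that
$$\sup\frac W{\mathrm{Rev}(\alpha)}\ge\frac{1-x}{\theta(1-\alpha)(1-px/s)}.$$
Let $s\downarrow\alpha$, and then let $x\downarrow0$ or $x\uparrow\bar x$. These two limits give the two terms of the maximum. ∎

## 5. Guarantees that depend only on the distribution

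Costs are linear in this section. Given weights $w_k>0$ and numbers $z_1>z_2>\dots>z_N>0$, define the *increment instance* by
$$R_i=\sum_{k\le i}w_k,\qquad \gamma_i=\sum_{k\le i}w_k/z_k.$$
Each action deterministically produces its own outcome. At share $a$, type $c$ takes exactly the increments with $c\le az_k$. Thus
$$Q(a)=\sum_kw_kG(az_k).\tag8$$

Now take prices $\pi_1\ge\dots\ge\pi_N\ge0$ with $\pi_k<z_k$, and pay $\sum_{k\le i}\pi_kw_k/z_k$ on outcome $i$. Type $c$ takes exactly the increments with $c\le\pi_k$. Hence
$$\mathrm{OPT}\ge\sum_kw_k(1-\pi_k/z_k)\,G(\pi_k).\tag9$$

### 5.1 Proof of Theorem 4

**Upper bound.** Apply Theorem 3 with $\kappa=0$, $\eta=1$, $\alpha=1/2$ and $\beta=1/D$.

**Lower bound.** The bound is trivial if $D\le4$. Otherwise take any integer $N\ge1$ with $2^{N+1}<D$. Choose $c_0>0$ with $G(2c_0)>2^{N+1}G(c_0)$.

For $k=1,\dots,N$, let $\pi_k$ maximize $G(c)/c^k$ over $c\ge c_0$, and call the maximum $S_k$. The maximum exists because the function is upper semicontinuous and tends to $0$. Also $S_k\ge G(2c_0)/(2c_0)^k>0$.

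Multiplying the two inequalities
$$\frac{G(\pi_k)}{\pi_k^k}\ge\frac{G(\pi_{k+1})}{\pi_{k+1}^k},\qquad \frac{G(\pi_{k+1})}{\pi_{k+1}^{k+1}}\ge\frac{G(\pi_k)}{\pi_k^{k+1}}$$
shows that $\pi_k\ge\pi_{k+1}$. So
$$z_k=(1+1/k)\,\pi_k,\qquad w_k=\frac1{S_kz_k^k}$$
defines an increment instance. Since $z_k\ge c_0$, we have $w_k\le2^k/G(2c_0)$.

For every $c\ge0$ we have $G(c)\le S_kc^k+G(c_0)$. By (8),
$$Q(a)\le\sum_{k=1}^Na^k+2^{N+1}\frac{G(c_0)}{G(2c_0)}\le\sum_{k=0}^Na^k.$$
Thus $\mathrm{LIN}\le1$. On the other hand, (9) gives
$$\mathrm{OPT}\ge\sum_{k=1}^N\frac1{k+1}\Big(\frac k{k+1}\Big)^k\ge\frac1e\sum_{k=1}^N\frac1{k+1}\ge\frac1e\ln\frac{N+2}2 .$$
If $D=\infty$, let $N\to\infty$. Otherwise the largest permitted $N$ has $N+2\ge\log_2D$, which gives the claim.

**The order $\log\log D$ occurs.** For $G(c)=\min\{c^k,1\}$ we have $D=2^k$. Theorem 3 with $\alpha=k/(k+1)$ and $\beta=1/e$ gives $\rho_{\rm wel}(G)\le2+\ln(k+1)$.

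**The order $\log D$ occurs.** For $G_\varepsilon$, the ratio $G_\varepsilon(2c)/G_\varepsilon(c)$ equals $2$ when $c<1/2$, and $G_\varepsilon(c)\ge\varepsilon/4$ when $c\ge1/2$. So $D\le4/\varepsilon$, and $\rho_{\rm wel}(G_\varepsilon)\le1+\ln(8/\varepsilon)$.

For the matching lower bound, take $w_k=\pi_k=1$ and $z_k=1+1/k$ for $k\le N$. At share $a<1$, type $1$ takes increment $k$ only if $k+1\le1/(1-a)$. Hence $\mathrm{LIN}\le1+\varepsilon N$.

By (9), $\mathrm{OPT}\ge(1-\varepsilon)\ln\frac{N+2}2$. Choosing $N=\lceil1/(\varepsilon\ln(1/\varepsilon))\rceil$ gives $\rho_{\rm rev}(G_\varepsilon)\ge(1-o(1))\ln(1/\varepsilon)$. ∎

### 5.2 Proof of Theorem 5

The function $h(y)=\max_i(R_i-\gamma_iy)$ on $[0,\infty)$ is convex, piecewise linear, and eventually equal to $R_0$. It can therefore be written as
$$h(y)=R_0+\sum_kw_k(1-y/z_k)_+,\qquad w_k,z_k>0.$$
Since $u(a,c)=a\,h(c/a)$, we get $Q(a)=R_0+\sum_kw_kG(az_k)$.

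**Welfare.** The function $G$ is concave on $[0,\infty)$, so $Q$ is concave. By (1) and Jensen's inequality, $W\le Q(1/2)=2\,\mathrm{Rev}(1/2)$.

**Revenue.** Let $g$ be the density. The virtual cost $\varphi(c)=c+G(c)/g(c)$ is increasing on the support. We use the virtual-welfare bound $\mathrm{OPT}\le\mathbb E\,h(\varphi(c))$ of [1, Appendix B], which also covers randomized menus.

Fix $z>0$. The types with $\varphi(c)\le z$ form an interval from $0$ to $tz$, for some $t\in[0,1]$. Since $\int_0^y\varphi\,dG=yG(y)$,
$$\mathbb E\big(1-\varphi(c)/z\big)_+=(1-t)\,G(tz)\le G(z/4).$$
For $t\le1/4$, the last inequality follows from monotonicity. For $t>1/4$, concavity gives $G(tz)\le4t\,G(z/4)$, and $4t(1-t)\le1$.

Summing over $k$ gives $\mathrm{OPT}\le Q(1/4)=\frac43\mathrm{Rev}(1/4)$.

**Tightness.** Let $G$ be uniform on $[0,1]$. The single increment $(w,z)=(1,1)$ has $W=1/2$ and $\mathrm{LIN}=1/4$.

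For revenue, take the increments $(w,z)=(1,Z)$ and $(2,1)$ with $Z>1$, and the prices $1$ and $1/2$. By (9), $\mathrm{OPT}\ge3/2-1/Z$. By (8), $\mathrm{LIN}\le\max_a(1-a)(1+2a)=9/8$. The ratio of these bounds tends to $4/3$ as $Z\to\infty$. ∎
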